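# Topology and phase transitions: from a solvable family of models to an exact relation between Betti numbers and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between configuration space topology and thermodynamics has been studied in mean-field systems one model at a time, or through approximations. We work it out exactly for a large family. The spins lie on any generalized flag manifold, and the energy is an arbitrary polynomial or analytic function of the magnetization. We prove that the total Betti number of the energy sublevel sets grows as $e^{N\sigma(v)}$, with an explicit variational formula for $\sigma$. For projective spins, $\sigma$ is a von Neumann entropy. For $n$-vector spins, the thermodynamic entropy equals $G_n(\sigma)$, where $G_n$ is analytic, increasing, concave and independent of the interaction. The two entropies then have the same singularities, and $\sigma$ fixes the location and order of every transition. For every other spin space in the family, either entropy can be singular where the other is analytic. A version of the formula holds for finite-range interactions in the Kac limit.

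## I. INTRODUCTION

A phase transition is a singularity of a thermodynamic function, yet the potential energy $V$ that produces it is usually smooth. The topological hypothesis seeks the origin of the singularity in the sets $M_v=\{V\le Nv\}$, whose shape changes with the energy per particle $v$ [1,2]. To make a theory of this idea one needs a topological quantity that can be computed at large $N$, and a rule that converts it into thermodynamics.

Angelani, Casetti, Pettini, Ruocco and Zamponi [3] proposed both. For the $k$-trigonometric model they obtained the growth rate of the Euler characteristic by counting saddles. They observed that its curvature distinguishes first from second order transitions, and conjectured that the entropy differs from it by a smooth term. They also related the entropy to the sum of the Betti numbers. That relation is approximate, contains an unknown remainder, and identifies Morse numbers with Betti numbers.

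Later work has not closed these gaps. The entropy formula of Franzosi and Pettini [4] contains non-topological volume terms. Angelani and Ruocco [5] found XY models in which the curvature of the saddle entropy does not give the order of the transition, and concluded that topology seems to carry too little information. Casetti, Nardini and Nerattini [6] related the densities of states of $O(n)$ and Ising models through their common stationary points, exactly in the mean-field and one-dimensional XY cases. Gori *et al.* [7] asked whether boundedness of the potential explains why the mean-field XY model conforms to the hypothesis while the mean-field $\varphi^4$ model does not.

On the mathematical side, Farber and Fromm [8] used the theory of polygon spaces [9] to compute the growth rate of the total Betti number for the antiferromagnetic mean-field XY model. They proposed studying this rate in other models. Bertelson and Gromov [10] introduced a homological entropy for lattice systems and proved that it exists and is concave.

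In this paper we first compute the Betti growth rate for all mean-field models on generalized flag manifolds (Theorem 1). The interaction need have no symmetry, and its critical points may be degenerate. We then derive an exact link with thermodynamics for vector spins (Theorem 2), and show that spheres are the only spin spaces in the family for which the singularities always agree (Theorem 3). Finally, we treat interactions of large finite range (Theorem 4).

## II. A SOLVABLE FAMILY

We consider $N$ spins $x_i$ on a compact manifold $X$ in a Euclidean space $E$ of dimension $D$, with potential energy

$$V_N(x)=N\,F\big(m_N(x)\big),\qquad m_N(x)=\frac1N\sum_{i=1}^N x_i .\tag{1}$$

The magnetization takes values in the convex hull $C$ of $X$. The function $F:C\to\mathbb R$ is continuous with subanalytic graph. This includes all polynomials and all functions analytic near $C$.

To specify $X$, let $\mathfrak k\oplus E$ be a Cartan decomposition of a real semisimple Lie algebra. The compact connected group $K$ generated by $\mathfrak k$ acts orthogonally on $E$ and fixes no nonzero vector. Let $\mathfrak a\subset E$ be a maximal abelian subspace, $W$ its Weyl group and $\mathfrak a^+$ a closed Weyl chamber. We take for $X$ an orbit $Ka$, with $a\in\mathfrak a^+$, that spans $E$. Such an orbit is a *generalized real flag manifold*, and we call $\dim\mathfrak a$ the *rank*. The finite set $\mathcal W=Wa$ will play the role of a discrete spin space.

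In rank one, $X$ is a sphere $S^{n-1}$ with $n\ge2$, and $\mathcal W$ is a pair of antipodal points. Higher rank gives projective spaces, Grassmannians, rotation and unitary groups, and products of these, which describe several sublattices. The $k$-trigonometric model is the case $X=S^1\subset\mathbb C$, $F(z)=\Delta(1-\mathrm{Re}\,z^k)$.

Homology and cohomology have coefficients in $\mathbb Z/2$, and $b(\cdot)$ denotes the sum of the Betti numbers. We use two classical facts.

**(G1)** [11] The orbit of any $\lambda\in E$ contains exactly one point $\lambda^+\in\mathfrak a^+$, and $\max_{g\in K}\langle g\lambda,\mu\rangle=\langle\lambda^+,\mu^+\rangle$. The map $\lambda\mapsto\lambda^+$ is Lipschitz and semialgebraic. It is smooth on the set of full measure where $\lambda^+$ lies in the open chamber, and there $\mathfrak a$ is the normal space to the orbit at $\lambda^+$. The projection of $X$ onto $\mathfrak a$ is the polytope $\Pi=\operatorname{conv}\mathcal W$.

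**(G2)** [12] For $\lambda$ in the open chamber, $\langle\lambda,\cdot\rangle$ is a Morse function on $X$ with critical set $\mathcal W$. The Schubert cycles $e_c$, $c\in\mathcal W$, form a basis of $H_*(X)$. They can be labelled so that $\langle\lambda,x\rangle\ge\langle\lambda,c\rangle$ on $e_c$ for all $\lambda\in\mathfrak a^+$.

On a sphere the two cycles are a pole and the whole sphere. By (G1), $C=\{m:m^+\in\Pi\}$. The origin is interior to $C$, being the barycenter of $X$.

### A. Microcanonical and canonical thermodynamics

Give $X$ its invariant probability measure $dx$, and set

$$u(m)=\inf_{\lambda\in E}\Big[\log\int_X e^{\langle\lambda,x\rangle}dx-\langle\lambda,m\rangle\Big].$$

This function is $K$-invariant and upper semicontinuous. In the interior of $C$ it is analytic and strictly concave, with maximum $u(0)=0$. It tends to $-\infty$ at $\partial C$, because every hyperplane meets $X$ in a null set.

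Write $v_0=\min F$ and $A_v=\{m\in C:F(m)\le v\}$, so that $M_v=m_N^{-1}(A_v)$. We call $v>v_0$ *ordinary* if it is not the value of a local minimum of $F$. Since $F$ is subanalytic, only finitely many energies are excluded. For ordinary $v$, the interior points of $C$ with $F<v$ are dense in $A_v$. Cramér's theorem [13] then gives the configurational entropy

$$\lim_{N\to\infty}\frac1N\log\operatorname{vol}M_v=s(v):=\max_{A_v}u .\tag{2}$$

Varadhan's lemma [13] gives the configurational free energy

$$f(T)=\min_{v\ge v_0}\,[\,v-Ts(v)\,].\tag{3}$$

A transition is of first order when two energies *coexist*, that is, when both minimize (3) at the same temperature.

### B. Topology of configuration space

The topological counterpart of $u$ is obtained by replacing $X$ with $\mathcal W$:

$$P(\lambda)=\log\sum_{c\in\mathcal W}e^{\langle\lambda^+,c\rangle},\qquad h(m)=\inf_{\lambda\in E}\,[P(\lambda)-\langle\lambda,m\rangle].\tag{4}$$

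The function $h$ is concave and $K$-invariant. On $\mathfrak a$ we have $P(\lambda)=\log\sum_c e^{\langle\lambda,c\rangle}$. By (G1) we may replace $m$ by $m^+$ in (4) and restrict $\lambda$ to $\mathfrak a$. The Gibbs variational principle then gives

$$h(m)=\max\Big\{-\sum_{c\in\mathcal W}p_c\log p_c\ :\ p\text{ a probability vector},\ \sum_c p_c\,c=m^+\Big\}.\tag{5}$$

An upper semicontinuous concave function on a polytope is continuous [14], so $h$ is continuous on $C$. On the interior of $\Pi$ it is analytic and strictly concave, with its maximum at $0$.

For $A\subset C$ put $M_N(A)=m_N^{-1}(A)$ and $b_N(A)=b(M_N(A))$. Let $r_N(A)$ be the rank of the map $H_*(M_N(A))\to H_*(X^N)$. Then $r_N(A)\le b_N(A)$, and $r_N$ increases with $A$.

**Theorem 1.** *For every nonempty compact subanalytic set $A\subset C$,*

$$\sup_{A\cap\operatorname{int}C}h\ \le\ \liminf_{N\to\infty}\frac{\log r_N(A)}N\ \le\ \limsup_{N\to\infty}\frac{\log b_N(A)}N\ \le\ \max_A h .\tag{6}$$

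*In particular, at every ordinary energy,*

$$\lim_{N\to\infty}\frac1N\log b(M_v)=\sigma(v):=\max_{A_v}h .\tag{7}$$

Equation (7) follows from (6) by the density noted above. Inequality (6) also covers equipotential hypersurfaces and sets of fixed magnetization. We prove it in Secs. II C and II D, starting from the case of a half-space.

For $\mathbf c=(c_1,\dots,c_N)\in\mathcal W^N$, let $y(\mathbf c)=N^{-1}\sum_i c_i$. The products $e_{\mathbf c}=e_{c_1}\times\dots\times e_{c_N}$ form a basis of $H_*(X^N)$. Denote the dual basis by $e^{\mathbf c}$.

**Lemma 1.** *Let $L=\{x\in X^N:\langle\lambda,m_N(x)\rangle\ge t\}$, with $\lambda\in E$ and $t\in\mathbb R$. The map $H_*(L)\to H_*(X^N)$ is injective. Its image is spanned by the $e_{\mathbf c}$ with $\langle\lambda^+,y(\mathbf c)\rangle\ge t$.*

*Proof.* The connected group $K$ acts trivially on homology, so we may assume $\lambda=\lambda^+$.

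Suppose first that $\lambda$ is in the open chamber and $t$ is a regular value. By (G2), $\langle\lambda,m_N\rangle$ is a Morse function with critical set $\mathcal W^N$. Thus $b(L)$ is at most the number of $\mathbf c$ lying in $L$. For each of these, the cycle $e_{\mathbf c}$ lies in $L$. These cycles are independent in $X^N$, which proves the claim.

In general, take $t_j=t-2^{-j}$ and $\lambda_j$ in the open chamber with $|\lambda_j-\lambda|\,|a|\le2^{-j}/3$. The corresponding sets $L_j$ decrease to $L$. For large $j$, the value $t_j$ is regular, and $L_j$ contains exactly the same points $\mathbf c$ as $L$. The groups $H^*(L_j)$ are therefore all the same quotient of $H^*(X^N)$. By continuity of Čech cohomology, $H^*(L)$ is this quotient too. ∎

### C. Topology of the order parameter space

We now reduce the topology of $M_N(A)$ to that of a family of sets whose dimension does not depend on $N$. The device is an integration over external fields, of the kind used in the Fourier–Sato transform [15].

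We work with compactly supported cohomology $H_c^*$. A closed half-space has $H_c^*=0$. Also, if all fibers of a continuous map between locally compact spaces have $H_c^*=0$, so does its domain [15].

**Lemma 2.** *There is a constant $\Gamma$, depending only on $X$ and $A$, such that for all $N$,*

$$b_N(A)\le\Gamma\cdot\#\{\mathbf c\in\mathcal W^N:\ A\cap\operatorname{conv}(Ky(\mathbf c))\ne\emptyset\}.\tag{8}$$

*Proof.* Consider

$$Y=\{(x,\lambda,m)\in X^N\times E\times A:\ \langle\lambda,m_N(x)-m\rangle\ge0\}.$$

We compute its cohomology through two projections.

First project to $(x,m)$. Where $m\ne m_N(x)$, the fiber is a closed half-space, so this open part of $Y$ has $H_c^*=0$. The remaining closed part is homeomorphic to $M_N(A)\times E$. Hence

$$H_c^{j+D}(Y)\cong H^j(M_N(A)).\tag{9}$$

Next use the proper projection $\pi:Y\to E\times A$. For $y\in\Pi$, define the closed set

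$$Z_y=\{(\lambda,m)\in E\times A:\ \langle\lambda^+,y\rangle\ge\langle\lambda,m\rangle\}.$$

The fibers of $\pi$ are the sets of Lemma 1. By proper base change, restriction maps the constant sheaf with stalk $H^j(X^N)$ onto $R^j\pi_*(\mathbb Z/2)$. The kernel at $(\lambda,m)$ is spanned by the $e^{\mathbf c}$ of degree $j$ for which $(\lambda,m)\notin Z_{y(\mathbf c)}$. A subsheaf is determined by its stalks, and therefore

$$R^j\pi_*(\mathbb Z/2)\cong\bigoplus_{\deg e^{\mathbf c}=j}(\mathbb Z/2)_{Z_{y(\mathbf c)}} .$$

The Leray spectral sequence and (9) now give

$$b_N(A)\le\sum_{\mathbf c\in\mathcal W^N}\dim H_c^*(Z_{y(\mathbf c)}).\tag{10}$$

The sets $Z_y$ form a globally subanalytic family that does not involve $N$. By the triviality theorem for such families [16], they have only finitely many homeomorphism types, each with finite-dimensional $H_c^*$. Every term of (10) is thus at most some constant $\Gamma$.

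It remains to show that $H_c^*(Z_y)=0$ when $A$ misses $\operatorname{conv}(Ky)$. Fix $m\in A$. By convex separation there are a unit vector $\xi$ and $\delta>0$ with

$$\langle\xi,gy-m\rangle\le-\delta\qquad\text{for all }g\in K.$$

By (G1), the function $\lambda\mapsto\langle\lambda^+,y\rangle$ is Lipschitz and $K$-invariant. Its gradient equals $y$ on the open chamber, so it lies in $Ky$ almost everywhere. Consequently $\langle\lambda^+,y\rangle-\langle\lambda,m\rangle$ decreases at rate at least $\delta$ along almost every line in the direction $\xi$. By continuity it does so along every such line.

The fiber of $Z_y$ over $m$ is therefore the region on and below the graph of a continuous function on $\xi^\perp$. This region is homeomorphic to a closed half-space. All fibers of $Z_y\to A$ thus have $H_c^*=0$, and so does $Z_y$. ∎

The upper bound in (6) follows by counting. If $m\in A\cap\operatorname{conv}(Ky)$, concavity and invariance give $h(y)\le h(m)\le\max_Ah$. There are at most $(N+1)^{|\mathcal W|}$ choices of occupation numbers for $\mathbf c$. By (5), a choice with mean $y$ is realized by at most $e^{Nh(y)}$ sequences. Hence

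$$b_N(A)\le\Gamma\,(N+1)^{|\mathcal W|}\exp\big(N\max_Ah\big).\tag{11}$$

### D. Cycles of prescribed magnetization

Counting saddles cannot give the lower bound, because saddles may cancel in homology. Instead we combine the exact count of Lemma 1 with the upper bound (11), and then adjust the magnetization. Fix $m\in\operatorname{int}C$. After a rotation we may assume $m\in\mathfrak a^+$.

*Step 1: a half-space adapted to $m$.* The function $P(\lambda)-\langle\lambda,m\rangle$ has a unique minimizer $\lambda$ on $\mathfrak a$, and it satisfies $\nabla P(\lambda)=m$. Replacing $\lambda$ by $\lambda^+$ cannot increase the function, so $\lambda\in\mathfrak a^+$. By (4),

$$h(m')+\langle\lambda,m'\rangle\le P(\lambda)=h(m)+\langle\lambda,m\rangle\qquad(m'\in C).\tag{12}$$

Equality holds only at $m'=m$. Indeed, if it holds at $m'$, then by (G1) it holds at $(m')^+$, which forces $(m')^+=\nabla P(\lambda)=m$. The set of equality thus lies on the sphere $|m'|=|m|$. It is also convex, so it is a single point.

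Let $H=\{m'\in C:\langle\lambda,m'\rangle\ge\langle\lambda,m\rangle\}$. By (12), $m$ is the unique maximizer of $h$ on $H$.

Give the $c_i$ independent distributions $p_c=e^{\langle\lambda,c\rangle-P(\lambda)}$, which have mean $m$. By the central limit theorem, the event

$$0\le N\langle\lambda,y(\mathbf c)-m\rangle\le\sqrt N$$

has probability bounded away from zero. (For $\lambda=0$ this is trivial.) Each sequence in this event has probability at most $e^{-Nh(m)+\sqrt N}$. Lemma 1 therefore gives

$$r_N(H)=b_N(H)\ge e^{Nh(m)-O(\sqrt N)}.\tag{13}$$

*Step 2: localization in a ball.* Let $B$ be a closed ball centered at $m$. Put $H_1=H\cap B$ and $H_2=H\setminus\operatorname{int}B$. The Mayer–Vietoris sequence shows that the image of $H_*(M_N(H_1))$ in $H_*(M_N(H))$ has codimension at most

$$b_N(H_2)+b_N(H_1\cap H_2).$$

Both sets are compact, semialgebraic and avoid $m$. On each, $h$ is bounded by a number smaller than $h(m)$. By (11), the codimension is exponentially smaller than (13). Since $H_*(M_N(H))$ injects into $H_*(X^N)$, we obtain

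$$\liminf_{N\to\infty}\frac1N\log r_N(B\cap C)\ge h(m).\tag{14}$$

*Step 3: from the ball to its center.* No nonzero linear function is constant on the connected manifold $X$, so the tangent spaces of $X$ span $E$. Hence $m_l:X^l\to E$ is a submersion at some point, for some $l$. It has a continuous section $\psi$ over a closed ball with some center $z$ and radius $\eta>0$.

Fix a small $\delta>0$, and put $m_\delta=(m-\delta z)/(1-\delta)\in\operatorname{int}C$. Let $B$ be the ball of center $m_\delta$ and radius $\delta\eta/2$. Reserve $\lfloor\delta N/l\rfloor$ groups of $l$ spins, and call $N'$ the number of remaining spins. For $x'\in M_{N'}(B\cap C)$, set

$$z(x')=\frac{Nm-N'm_{N'}(x')}{N-N'} .$$

For large $N$ we have $|z(x')-z|\le\eta$. Placing each reserved group in the configuration $\psi(z(x'))$ defines a continuous map

$$M_{N'}(B\cap C)\longrightarrow M_N(\{m\}).$$

Its composition with the projection $X^N\to X^{N'}$ is the inclusion. Therefore $r_N(\{m\})\ge r_{N'}(B\cap C)$, and (14) at the point $m_\delta$ gives

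$$\liminf_{N\to\infty}\frac1N\log r_N(\{m\})\ge(1-\delta)\,h(m_\delta).$$

Let $\delta\to0$. Since $r_N(A)\ge r_N(\{m\})$ for every $m\in A$, this proves the lower bound in (6) and completes the proof of Theorem 1. ∎

### E. Vector and projective spins

For the unit sphere $S^{n-1}$, Eq. (5) gives $h(m)=h_1(|m|)$, where

$$h_1(\rho)=-\frac{1+\rho}2\log\frac{1+\rho}2-\frac{1-\rho}2\log\frac{1-\rho}2$$

is the Ising entropy. Thus

$$\sigma(v)=h_1(\rho(v)),\qquad\rho(v)=\min\{|m|:F(m)\le v\}.\tag{15}$$

For $v>v_0$ we have $\rho(v)<1$. The maximizer is then interior, so (7) holds without exceptional energies.

Here the Betti number can be found up to a bounded factor. If $\rho=\rho(v)\in(0,1)$ and $J=\lfloor N(1-\rho)/2\rfloor$, then for $N\ge2/\rho$,

$$\frac{2\rho}{1+\rho}\binom NJ\ \le\ b(M_v)\ \le\ \Gamma\,\frac{1+\rho}{\rho}\binom NJ .\tag{16}$$

The count in (8) is $2\sum_{j\le J}\binom Nj$, and the ratio of each term to the next is at most $(1-\rho)/(1+\rho)$. This gives the upper bound.

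For the lower bound, choose $m\in A_v$ with $|m|=\rho$. Freeze $N-2J\ge N\rho$ spins so that their sum is $Nm$, and let the others move in $J$ antipodal pairs. This is a cycle in $M_v$. Each pair contributes the class $[X]\times[\mathrm{pt}]+[\mathrm{pt}]\times[X]$. As the pairing varies, the resulting products are the polytabloids of shape $(N-J,J)$. Over any field they span a space of dimension $\binom NJ-\binom N{J-1}$ [17], which gives the lower bound.

In the $k$-trigonometric model, $\rho(v)=(1-v/\Delta)^{1/k}$ for $0<v<\Delta$. Equation (16) shows that the saddle count of Ref. [3] is within a bounded factor of the true total Betti number. For $v\ge\Delta$, where the potential is not a Morse function if $k\ge 2$, we get $\sigma=\log2$. The rate found in Ref. [8] is the case of (15) in which $A_v$ is cut out by a disk.

For real or complex projective space, write $x=|\psi\rangle\langle\psi|-\mathbb 1/n$. Then $\varrho=m+\mathbb 1/n$ is a density matrix, and the vector $p$ in (5) is its spectrum. Hence

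$$\sigma(v)=\max\{-\operatorname{Tr}\varrho\log\varrho\ :\ F(\varrho-\mathbb 1/n)\le v\}.\tag{17}$$

In the complex case, $\min_v[v-T\sigma(v)]$ is therefore the variational expression for the free energy of the *quantum* mean-field model with the same polynomial interaction [18]. For example, the Betti numbers of the classical mean-field Heisenberg model yield the thermodynamics of the spin-$\frac12$ model. Analogies between homological and quantum entropy are a theme of Gromov's lectures [19]. Equation (17) gives an identity in the present setting.

## III. TOPOLOGY AND THERMODYNAMICS: AN EXACT LINK

Equations (2) and (7) maximize two different functions over the same set. We now determine when one maximum fixes the other.

### A. Vector spins

On $S^{n-1}$ we have $u(m)=u_n(|m|)$, with $u_n$ strictly decreasing. Both maxima are attained at the point of $A_v$ closest to the origin. Setting $G_n=u_n\circ h_1^{-1}$, with $G_n(0)=-\infty$, we find

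$$\boxed{\,s(v)=G_n\big(\sigma(v)\big)\,}\tag{18}$$

for every interaction $F$.

Let us establish the properties of $G_n$. The function $\mathcal Z(\beta)=\int e^{\beta x_1}dx$ satisfies $\mathcal Z''+(n-1)\mathcal Z'/\beta=\mathcal Z$. Thus $\rho(\beta)=\mathcal Z'/\mathcal Z$, which has positive derivative, obeys

$$\rho'=1-\rho^2-(n-1)\rho/\beta .\tag{19}$$

Since $du_n/d\rho=-\beta$ and $dh_1/d\rho=-\operatorname{artanh}\rho$, we have $G_n'=\beta/\operatorname{artanh}\rho$.

Both $u_n$ and $h_1$ are analytic functions of $\rho^2\in[0,1)$ with nonzero derivative. Hence $G_n$ is analytic on $(0,\log2]$, including the right endpoint. Equation (19) gives $\beta=n\rho+n^2\rho^3/(n+2)+O(\rho^5)$, and so

$$G_n'(\log2)=n,\qquad G_n''(\log2)=-n\kappa_n,\qquad\kappa_n=\frac{4(n-1)}{3(n+2)} .\tag{20}$$

To prove concavity, put $w=\operatorname{artanh}\rho$ and $q=w/\beta=1/G_n'$. Equation (19) becomes

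$$\beta\,\frac{dq}{d\beta}=1-\frac q{q_0},\qquad q_0=\Big[1+(n-1)\frac{\sinh2w}{2w}\Big]^{-1}.$$

Here $dq_0/d\beta<0$, and both $q$ and $q_0$ tend to $1/n$ as $\beta\to0$. Wherever $q-q_0\le0$, this difference has positive derivative. If that happened at some $\beta_1>0$, the difference would be negative and increasing throughout $(0,\beta_1)$, contradicting its limit at $0$. Hence $q>q_0$ and $dq/d\beta<0$. Since $h_1$ decreases with $\beta$, it follows that $G_n''<0$ and $G_n'\ge n$.

**Theorem 2.** *For $n$-vector spins, $n\ge2$, and any interaction $F$, relation (18) holds. The function $G_n$ is analytic, strictly increasing and strictly concave. Moreover:*

*(a) At any $v>v_0$, the entropy $s$ is analytic, or of class $C^p$, if and only if $\sigma$ is.*

*(b) The free energy is $f(T)=\min_v[v-TG_n(\sigma(v))]$. If energies $v_1<v_2$ coexist, then $\sigma$ lies strictly below its chord on $(v_1,v_2)$. In particular, a concave $\sigma$ excludes latent heat.*

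*(c) Let $v_*=F(0)>v_0$ be the energy of the disordered phase. Suppose that $\sigma$ is $C^2$ on some interval $[v_*-\epsilon,v_*]$, with left derivatives $\sigma'>0$ and $\sigma''$ at $v_*$. If*

$$\sigma''>\kappa_n\,(\sigma')^2,\tag{21}$$

*the system leaves the disordered phase through a first order transition. If the reverse strict inequality holds, an ordered branch emerges continuously at $T=1/(n\sigma')$. It is the equilibrium branch unless another minimum in (b) is lower.*

*Proof.* Part (a) holds because $G_n$ has an analytic inverse.

The formula in (b) combines (3) and (18). At coexistence, $s$ lies on or below its chord on $(v_1,v_2)$, and this chord has slope $1/T>0$. Applying the increasing, strictly convex function $G_n^{-1}$ puts $\sigma$ strictly below its own chord.

For (c), Eq. (20) gives $s'(v_*^-)=n\sigma'$ and $s''(v_*^-)=n[\sigma''-\kappa_n(\sigma')^2]$. As $T$ increases from $0$ to $\infty$, the minimizers of (3) move monotonically from $v_0$ to $v_*$. Under (21) they cannot lie in an open interval ending at $v_*$, because $s''>0$ there. They must therefore jump to $v_*$. Under the reverse inequality, $s''<0$ on such an interval. The equation $s'(v)=1/T$ then defines a local minimum that tends to $v_*$ as $T\uparrow1/(n\sigma')$. ∎

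The link conjectured in Ref. [3] thus takes the form of a composition rather than a sum. For the $k$-trigonometric model, (18) gives $s\simeq-(1-v/\Delta)^{2/k}$ just below $\Delta$. This is convex for $k>2$, and for $k=2$ it gives the continuous transition at $T=\Delta$. For $k=1$ the slope vanishes at $\Delta$, which corresponds to infinite temperature.

Theorem 2 also accounts for the findings of Ref. [5]. For $n=2$ and $F=-J_2|m|^2-J_4|m|^4$, Eq. (15) gives

$$\sigma'=\frac1{2J_2},\qquad\sigma''=\frac1{J_2^2}\Big(\frac{J_4}{J_2}-\frac16\Big).$$

The curvature changes sign at $J_4/J_2=1/6$. Condition (21) instead reads $J_4/J_2>1/4$, which is the tricritical value found there from the partition function. First order transitions between two ordered phases follow from (b). Across such a transition $s(v)$ itself may be analytic, so no singularity of $\sigma$ is required. The topological information is complete in these models, provided it is read through $G_n$.

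### B. Spins of higher rank

In higher rank, $u$ and $h$ have different level sets, and their maximizers can move independently.

**Theorem 3.** *Suppose that the rank is at least two. There is a $K$-invariant polynomial $F$ for which $s$ has a corner at $v=0$ while $\sigma$ is analytic there. There is another for which $\sigma$ has a corner and $s$ is analytic.*

*Proof.* By (5), $h$ vanishes at the vertices of $\Pi$ and is positive at all its other points. Since $\dim\Pi\ge2$, the boundary contains points of both kinds. By continuity and $W$-invariance, there are $a_1,a_2\in\partial\Pi$ in the open chamber with $h(a_1)>h(a_2)$.

Along the segments $m_i=t_ia_i$, $0<t_i<1$, both functions decrease strictly from their values at the origin. As $t_i\to1$, we have $u\to-\infty$ and $h\to h(a_i)$. Two choices are therefore possible.

- Take $t_1,t_2$ near $1$ with $u(m_1)=u(m_2)$. Then $h(m_1)>h(m_2)$.
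- Take $t_1$ near $1$, and choose $t_2$ with $h(m_2)=h(m_1)$. Then $t_2$ stays away from $1$, so $u(m_1)<u(m_2)$.

In either case, call $\phi$ the function that takes equal values at $m_1$ and $m_2$, and call $\tilde\phi$ the other one.

Let $B_i\subset\mathfrak a$ be the ball of radius $\epsilon_i$ that has $m_i$ on its boundary, with outer normal along $\nabla\phi(m_i)\neq0$. Call its center $z_i$. By concavity, $\max_{B_i}\phi=\phi(m_i)$. For small radii the two balls are disjoint and lie in the open chamber and in the interior of $\Pi$. They also satisfy $\max_{B_1}\tilde\phi\ne\max_{B_2}\tilde\phi$. Define on $\mathfrak a$

$$F(y)=\prod_{g\in W}\ \prod_{i=1,2}\big(|y-gz_i|^2-\epsilon_i^2\big).$$

By Chevalley's restriction theorem [11], this $W$-invariant polynomial extends to a $K$-invariant polynomial on $E$.

The set $\{F\le0\}\cap\mathfrak a^+$ is $B_1\cup B_2$, and $0$ is a regular value. For small $|v|$, the set $A_v\cap\mathfrak a^+$ thus consists of two convex bodies with analytic, positively curved boundaries. On each body, $\phi$ is concave and has no critical point. Its maximum is attained at a unique boundary point, which is nondegenerate as a constrained maximum. The same holds for $\tilde\phi$. By the implicit function theorem, the maximal values $\phi_i(v)$ and $\tilde\phi_i(v)$ are analytic near $v=0$.

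Since $\tilde\phi_1(0)\ne\tilde\phi_2(0)$, the function $\max(\tilde\phi_1,\tilde\phi_2)$ is analytic near $0$. On the other hand,

$$\phi_1(0)=\phi_2(0),\qquad\phi_i'(0)=\frac{|\nabla\phi(m_i)|}{|\nabla F(m_i)|}.$$

As $\epsilon_1\to0$ at fixed $\epsilon_2$, $|\nabla F(m_1)|$ tends to zero and $|\nabla F(m_2)|$ does not. For small $\epsilon_1$ the two slopes differ, so $\max(\phi_1,\phi_2)$ has a corner. The two choices of $\phi$ give the two statements. ∎

Theorems 2 and 3 together give a classification: **the singularities of $s$ and $\sigma$ coincide for every interaction if and only if $X$ is a sphere.** All these potentials are bounded. When topology is measured by $\sigma$, boundedness is therefore not the explanation asked about in Ref. [7]. The correspondence already fails for nematic spins on $\mathbb{RP}^2$ and for planar rotors on two sublattices.

### C. Interactions of finite range

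Theorem 1 also controls a class of finite-range models. On the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ and $L$ a power of two, let

$$V(x)=\sum_{i\in\Lambda}F(\bar x_i),\qquad\bar x_i=R^{-d}\sum_{j\in i+\{0,\dots,R-1\}^d}x_j .$$

Let $r_{L,R}(v)$ be the rank of $H_*(M_v)\to H_*(X^\Lambda)$. Its growth rate is a sublevel version of the homological entropy of Ref. [10]. Denote by $\hat\sigma$ the least concave majorant of $\sigma$ on $[v_0,\infty)$. It is nondecreasing, and continuous for $v>v_0$. The coarse-graining below follows Lebowitz and Penrose [20], with Theorem 1 replacing the estimate of volumes.

**Theorem 4.** *For $v>v_0$, both the upper and the lower limit of $N^{-1}\log r_{L,R}(v)$ as $L\to\infty$ tend to $\hat\sigma(v)$ as $R\to\infty$.*

*Proof.* Divide $\Lambda$ into cubic blocks $\alpha$ of $\nu=\ell^d$ sites, with $\ell$ a power of two.

For the lower bound, choose $m',m''\in\operatorname{int}C$ and $t\in[0,1]$ with $tF(m')+(1-t)F(m'')<v$. By continuity of $h$, $F$ and $\hat\sigma$, we can make $th(m')+(1-t)h(m'')$ as close to $\hat\sigma(v)$ as we wish. Split $\Lambda$ into two slabs of blocks, with volume fractions tending to $t$ and $1-t$. Require every block to have magnetization exactly $m'$ in the first slab and $m''$ in the second.

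Away from the interfaces, $\bar x_i$ is within $O(\ell/R)$ of $m'$ or $m''$. All these configurations therefore lie in $M_v$ when $L\gg R\gg\ell$. By the Künneth formula, $r_{L,R}(v)$ is at least the product of the block ranks $r_\nu(\{m'\})$ and $r_\nu(\{m''\})$. Now let $\ell\to\infty$ and apply (6).

For the upper bound, take a cubical grid of mesh $\delta$ in $E$. Let $\mathcal N$ be the number of its relatively open cells $Q$, of all dimensions, whose closures meet $C$. For large $\ell$, Eq. (11) and the exact sequence of the pair $(\bar Q,\partial Q)$ give

$$\dim H_c^*(m_\nu^{-1}Q)\le b_\nu(\bar Q\cap C)+b_\nu(\partial Q\cap C)\le\exp\Big[\nu\Big(\max_{\bar Q\cap C}h+\delta\Big)\Big].$$

Let $U$ be the union of those products $\prod_\alpha m_\nu^{-1}(\bar Q_\alpha)$ that meet $M_v$. Then $M_v\subset U$, so $r_{L,R}(v)\le b(U)$. The set $U$ is stratified by at most $\mathcal N^{N/\nu}$ products $\prod_\alpha m_\nu^{-1}(Q_\alpha)$. Subadditivity of $\dim H_c^*$ and the Künneth formula give

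$$\frac1N\log b(U)\le\frac{\log\mathcal N}\nu+\delta+\max_{\text{strata}}\frac1N\sum_{j\in\Lambda}h(\mu_j).$$

Here $\mu_j$ is a maximizer of $h$ on $\bar Q_\alpha\cap C$, the same for all $j$ in the block $\alpha$.

For each stratum there is an $x\in M_v$ whose block magnetizations are within $\delta\sqrt D$ of these maximizers. Hence $|\bar\mu_i-\bar x_i|\le\delta\sqrt D+O(\ell/R)$. By uniform continuity, $N^{-1}\sum_iF(\bar\mu_i)\le v+\epsilon$, where $\epsilon\to0$ with $\delta$ and $\ell/R$. Concavity of $h$ and $\hat\sigma$ now gives

$$\frac1N\sum_jh(\mu_j)\le\frac1N\sum_ih(\bar\mu_i)\le\frac1N\sum_i\hat\sigma\big(F(\bar\mu_i)\big)\le\hat\sigma(v+\epsilon).$$

Taking $L\to\infty$, $R\to\infty$, $\ell\to\infty$ and $\delta\to0$, in this order, completes the proof. ∎

The homological entropy thus obeys a Maxwell construction in the Kac limit. For vector spins, Theorem 2(b) shows that $\sigma<\hat\sigma$ inside every mean-field coexistence interval, so $\hat\sigma$ is a straight line there.

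## IV. CONCLUDING REMARKS

For mean-field models on generalized flag manifolds, the total Betti number obeys a large deviation law of the same form as the volume. Its rate function is the entropy of the finite set $\mathcal W$. For vector spins this gives a relation between topology and thermodynamics with no remainder and no restriction on the form of the interaction. A singularity of $\sigma$ is necessary and sufficient for a singularity of the microcanonical entropy, and (21) replaces the curvature rule for the order of the transition. In higher rank the Betti growth rate is still exactly computable, but its singularities are no longer tied to the thermodynamic ones.

The results have definite limits. The Betti numbers are taken mod 2, and (18) refers to the invariant measure on the spin space. Theorem 4 concerns only the classes that survive in the full configuration space, and only the limit of large range. We make no claim for a fixed short range, where transitions detached from stationary points have been reported [21]. Extending (6) to spin spaces whose height functions are not perfect, such as that of the $\varphi^4$ model, would require a substitute for Lemma 1.

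## References

[1] L. Casetti, M. Pettini and E. G. D. Cohen, Phys. Rep. **337**, 237 (2000); J. Stat. Phys. **111**, 1091 (2003).

[2] M. Kastner, Rev. Mod. Phys. **80**, 167 (2008).

[3] L. Angelani, L. Casetti, M. Pettini, G. Ruocco and F. Zamponi, Phys. Rev. E **71**, 036152 (2005).

[4] R. Franzosi and M. Pettini, *Topology and phase transitions II*, arXiv:math-ph/0505058.

[5] L. Angelani and G. Ruocco, *Phase transitions and topology in 2+k XY mean-field models*, arXiv:0711.1085.

[6] L. Casetti, C. Nardini and R. Nerattini, arXiv:1011.4164; C. Nardini, R. Nerattini and L. Casetti, arXiv:1110.1276.

[7] M. Gori, R. Franzosi, G. Pettini and M. Pettini, *Topological theory of phase transitions*, arXiv:2207.05077.

[8] M. Farber and V. Fromm, *Telescopic linkages and topological approach to phase transitions*, arXiv:1010.1388.

[9] M. Farber and D. Schütz, Geom. Dedicata **125**, 75 (2007); M. Farber and V. Fromm, *The topology of spaces of polygons*, arXiv:1105.0613.

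[10] M. Bertelson and M. Gromov, *Dynamical Morse entropy* (2004), arXiv:2406.14410.

[11] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984); B. Kostant, Ann. Sci. École Norm. Sup. **6**, 413 (1973).

[12] R. Bott and H. Samelson, Amer. J. Math. **80**, 964 (1958); J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, Compositio Math. **49**, 309 (1983).

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[14] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970), Theorem 10.2.

[15] M. Kashiwara and P. Schapira, *Sheaves on Manifolds* (Springer, 1990), Chaps. II and III.

[16] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chaps. 8 and 9; L. van den Dries and C. Miller, Duke Math. J. **84**, 497 (1996).

[17] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682 (Springer, 1978).

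[18] M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. **21**, 355 (1980); G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989).

[19] M. Gromov, *Six Lectures on Probability, Symmetry, Linearity* (2014).

[20] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[21] M. Kastner and D. Mehta, Phys. Rev. Lett. **107**, 160602 (2011).
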